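\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\fp}{fp}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ho}{H^0_{\mathbf{t}}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\la}{\longrightarrow}
\newcommand{\laplus}{\stackrel{+}{\la}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
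\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{$t$-structures with Grothendieck hearts without functor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek used pure-injective objects to
characterize the $t$-structures whose heart is AB5 with an injective cogenerator
and whose cohomological functor preserves coproducts. They showed that in a
standard well generated triangulated category these hearts are Grothendieck
categories, and that hearts of compactly generated $t$-structures are always
locally finitely presented. We give short direct proofs of these results, and
remove the word `standard'.

The proofs rest on two elementary facts. An abelian category with products,
coproducts and a pure-injective cogenerator is AB5 and has an injective
cogenerator. A coproduct-preserving homological functor to an AB5 category has
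its values exhausted by its values on small objects. No functor category,
localization or enhancement is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about recognizing, from the triangulated structure alone, when the
heart of a $t$-structure is a Grothendieck category. We give a simpler proof of
the criterion of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}, together
with their theorem on compactly generated $t$-structures.

\smallskip

Earlier answers to this question used derivators \cite{SSV,Lak}, purity in
compactly generated categories \cite{AMV,Lak} or weight structures \cite{Bo}. The
criterion in \cite{SS} needs neither a model nor compact objects, but its proof
is indirect. The heart is first realized as a Serre quotient of the opposite of a
category of finitely presented functors. That category is AB5 by a theorem of
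Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek on additive monads \cite{PoSt}, and
Gabriel's localization theory passes the conclusion to the heart. A generator
comes from a second construction, a universal homological functor with AB5
target. This needs the ambient category to be \emph{standard} well generated,
that is, a Verdier quotient of a compactly generated category by the localizing
subcategory generated by a set. We know of no other proof of the criterion.

\smallskip

We work in the given triangulated category and in its heart throughout. The main
result is the following. It is \cite[Theorem 1.3]{SS}, with `well generated' in
place of `standard well generated'. The more detailed \cite[Theorem 8.4]{SS} is
proved as Theorem~\ref{thm.AB5}.

\begin{thm}\label{thm.AB5-intro}
Let $\bt=(\mcU,\mcV)$ be a $t$-structure, with heart $\mcH$, in a triangulated
category $\mcD$ which has coproducts and satisfies Brown representability. Then
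the following conditions are equivalent.
\begin{enumerate}
\item Some pure-injective $Q\in\mcV$ has $\Hom_\mcD(\mcV[-1],Q)=0$ and receives
a non-zero morphism from every non-zero object of $\mcH$.
\item For some pure-injective $\hat Q\in\mcV$, every object of $\mcV$ has a
morphism to an object of $\Prod(\hat Q)$ with cone in $\mcV$.
\item $\Ho\colon\mcD\la\mcH$ preserves coproducts, and $\mcH$ is AB5 and has an
injective cogenerator.
\end{enumerate}
If $\mcD$ is well generated, they hold exactly when $\Ho$ preserves coproducts
and $\mcH$ is a Grothendieck category.
\end{thm}

After the preliminaries in Section~\ref{sec.prelim}, the work is done in two
independent propositions. In Section~\ref{sec.pinj} we show that a pure-injective
cogenerator, injective or not, forces the AB5 condition and the existence of an
injective cogenerator. This applies directly to $\Ho(\hat Q)$, so there is no
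need for an auxiliary category in which $\hat Q$ becomes injective. The
telescoping recursion in the proof is taken from \cite[Proposition 3.2]{PoSt}.
What we add is a pushout, which replaces the injectivity assumed there. The
injective cogenerator is then found by the classical argument with essential
extensions \cite{ES,Mit}.

In Section~\ref{sec.small} we approximate the values of a homological functor by
its values on small objects. The proof uses the familiar tower behind Brown
representability and compactly generated aisles \cite{N,K-Brown,KN}. Special or
stronger forms of the statement are known. For well generated categories it is a
weak form of \cite[Theorem 6.9.1]{K-loc}. For functors represented by compact
objects it is a factorization property which goes back to \cite{N-loc}; see also
\cite[Proposition 8.27]{SS}. The weak form has one short proof covering both
cases, and it is all that we need.

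Section~\ref{sec.hearts} deduces Theorem~\ref{thm.AB5-intro}. The same
approximation also gives the following result, which is
\cite[Theorems 1.5 and 8.31]{SS} (see Theorem~\ref{thm.lfp}).

\begin{thm}\label{thm.lfp-intro}
In any triangulated category $\mcD$ with coproducts, the heart $\mcH$ of a
compactly generated $t$-structure $\bt=(\mcU,\mcV)$ is a locally finitely
presented Grothendieck category, and $\fp(\mcH)=\Ho(\mcU\cap\mcD^c)$. If $\bt$
restricts to $\mcD^c$, then $\mcH$ is locally coherent.
\end{thm}

Here the Grothendieck property was also proved by Bondarko \cite{Bo}, and
Saor\'{\i}n \cite{Sa} has obtained a version for higher cardinals. Canonaco,
Neeman and Stellari \cite[Theorem 3.0.1]{CNS} have already reproved the local
finite presentability by triangulated methods. Theirs is the closest precedent
for \S\ref{subsec.compact}. We have not compared the two arguments step by step,
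and we claim no novelty for the individual steps of that subsection. Its point is
that, after Section~\ref{sec.small}, all of Theorem~\ref{thm.lfp-intro} takes
about a page.

No result of \cite{SS}, \cite{PoSt} or \cite{CNS} is used below. The textbook
facts on which we rely are stated in Section~\ref{sec.prelim}.

\section{Preliminaries}\label{sec.prelim}

Categories and functors are additive, subcategories are full and closed under
isomorphisms, and (co)products are indexed by sets. We write $\Prod(Q)$ for the
subcategory of direct summands of powers of $Q$, and $\mcX^\perp$ for that of
the objects $Y$ with $\Hom(\mcX,Y)=0$.

\subsection{Abelian categories}\label{subsec.abelian}

An abelian category with coproducts is \emph{AB5} if direct limits are exact in
it. Equivalently \cite[\S V.1]{St},
\begin{equation}\label{eq.AB5}
\Big(\sum_i A_i\Big)\cap B=\sum_i(A_i\cap B)
\end{equation}
for every subobject $B$ and every directed family $(A_i)$ of subobjects of any
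object. In an AB5 category, preimages commute with directed unions, and
$\Ker(M_i\to\varinjlim M_j)=\sum_{j\ge i}\Ker(M_i\to M_j)$ for every direct
system. If products exist, the canonical morphism $\coprod M_i\la\prod M_i$ is
monic, being a direct limit of split monomorphisms.

A \emph{Grothendieck category} is an AB5 category with a set of generators. It
has an injective cogenerator \cite{Gro,St}. An object $M$ is \emph{finitely
presented} if $\Hom(M,?)$ preserves direct limits, and $\fp(\mcA)$ denotes the
subcategory of such objects of $\mcA$. A Grothendieck category is \emph{locally
finitely presented} if it has a set of finitely presented generators. In that
case every finitely presented object is the cokernel of a morphism between finite
sums of these generators (see \cite[\S V.3]{St}). The category is \emph{locally
coherent} if, moreover, $\fp(\mcA)$ is closed under kernels.

To pass from chains to directed sets we use Iwamura's lemma
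\cite[Lemma 1.6]{AR}: an infinite directed set is the union of a well-ordered
chain of directed subsets of smaller cardinality. By induction on cardinality, a
subset of a complete lattice which is closed under joins of non-empty
well-ordered chains is closed under directed joins.

\subsection{Pure-injective objects}\label{subsec.pinj}

Following \cite{SS}, an object $Q$ of an additive category with products is
\emph{pure-injective} if every set $I$ admits a \emph{summation morphism}. This
is a morphism $s\colon Q^I\la Q$ with $s\lambda_i=1_Q$ for all the canonical
sections $\lambda_i\colon Q\la Q^I$. Powers of $Q$, and images of $Q$ under
product-preserving functors, are then pure-injective too.

If coproducts exist, $Q$ is pure-injective if and only if every morphism
$g\colon\coprod X_i\la Q$ factors through the canonical morphism
$\coprod X_i\la\prod X_i$. Indeed, if $g$ has components $g_i$, then
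$s\circ\prod g_i$ is a factorization. For the converse, take for $g$ the
codiagonal $Q^{(I)}\la Q$.

\subsection{Triangulated categories}\label{subsec.tria}

Let $\mcD$ be a triangulated category with coproducts. For subcategories $\mcX$
and $\mcY$, let $\mcX*\mcY$ consist of the middle terms of the triangles
$X\la D\la Y\laplus$ with $X\in\mcX$ and $Y\in\mcY$. The operation $*$ is
associative, by the octahedral axiom. The \emph{cocone} of a morphism is its cone
shifted by $[-1]$.

Let $\kappa$ be an infinite regular cardinal. An object $C$ is
\emph{$\kappa$-small} if each morphism $C\la\coprod_{i\in I}X_i$ factors through
$\coprod_{i\in J}X_i$ for some $J\subseteq I$ with $|J|<\kappa$. This says that
the map
\[
\varinjlim_{|J|<\kappa}\Hom_\mcD\Big(C,\coprod_{i\in J}X_i\Big)\la
\Hom_\mcD\Big(C,\coprod_{i\in I}X_i\Big)
\]
is bijective. So $\kappa$-small objects are closed under shifts and, by the five
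lemma, under extensions. By regularity they are closed under coproducts of fewer
than $\kappa$ objects. The $\aleph_0$-small objects are the \emph{compact} ones;
they form the subcategory $\mcD^c$.

A set $\mcG$ of objects is \emph{perfect} if the class of morphisms $f$ such that
$\Hom_\mcD(G,f)$ is surjective for all $G\in\mcG$ is closed under coproducts. The
category $\mcD$ is \emph{well generated} if, for some $\kappa$, it has a perfect
set $\mcG$ of $\kappa$-small objects with $\mcG=\mcG[1]$ and $\mcG^\perp=0$.
Standard well generated categories are well generated
\cite[Theorem 1.14 and Remark 1.16]{N}. Well generated categories satisfy
\emph{Brown representability}: every contravariant cohomological functor
$\mcD\la\Ab$ which turns coproducts into products is representable
\cite[Theorem 8.3.3]{N}, \cite[Theorem A]{K-Brown}. Brown representability
implies that $\mcD$ has products.

\subsection{\texorpdfstring{$t$-structures}{t-structures}}\label{subsec.tstr}

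We write a $t$-structure \cite[\S1.3]{BBD} as
$\bt=(\mcU,\mcV)=(\mcD^{\le0},\mcD^{\ge0})$, so that $\mcU^\perp=\mcV[-1]$. Its
heart is $\mcH=\mcU\cap\mcV$, its truncations are $\tau^{\le n}$ and
$\tau^{\ge n}$, and its cohomological functor is $\Ho\colon\mcD\la\mcH$. We use
the following standard facts.

The restriction $\Ho|_\mcU$ is left adjoint to the inclusion
$\mcH\subseteq\mcU$ and vanishes exactly on $\mcU[1]$. Dually, $\Ho|_\mcV$ is
right adjoint to $\mcH\subseteq\mcV$ and vanishes exactly on $\mcV[-1]$. If
$\mcD$ has coproducts, then $\mcU$ is closed under them, so $\mcH$ has coproducts
and $\Ho|_\mcU$ preserves them. The dual holds for products and $\mcV$. The long
exact sequence shows that a morphism $f$ in $\mcU$ has its cocone in $\mcU$ if
and only if $\Ho(f)$ is epic. Dually, a morphism $f$ in $\mcV$ has its cone in
$\mcV$ if and only if $\Ho(f)$ is monic.

The $t$-structure is \emph{compactly generated} if $\mcV[-1]=\mcG^\perp$ for some
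set $\mcG\subseteq\mcU$ of compact objects with $\mcG[1]\subseteq\mcG$. It
\emph{restricts to $\mcD^c$} if its truncations preserve compact objects.

\begin{lem}[cf.\ {\cite[Lemma 8.1]{SS}}]\label{lem.coproducts}
If $\mcD$ has coproducts, then $\Ho$ preserves them if and only if
$\Ho(\coprod W_i)=0$ for every family $(W_i)$ in $\mcV[-1]$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, then $\Ho$ kills the outer terms
of the triangle
\[
\coprod(\tau^{\ge1}X_i)[-1]\la\coprod\tau^{\le0}X_i\la\coprod X_i\la
\coprod\tau^{\ge1}X_i
\]
for any family $(X_i)$. So $\Ho$ inverts the middle arrow, and it remains to
recall that $\Ho|_\mcU$ preserves coproducts.
\end{proof}

\section{Pure-injective cogenerators and the AB5 condition}\label{sec.pinj}

The following proposition is responsible for the implication from (2) to (3) in
Theorem~\ref{thm.AB5-intro}. For an injective cogenerator it is due to
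Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 3.3]{PoSt}.

\begin{prop}\label{prop.pinj}
Let $\mcA$ be an abelian category with products and coproducts. If $\mcA$ has a
pure-injective cogenerator $C$, then $\mcA$ is AB5 and has an injective
cogenerator.
\end{prop}

\begin{proof}
Every object embeds in a power of $C$, hence in a pure-injective object. The
subobjects of an object $M$ form a set, since a subobject is determined by the
morphisms $M\la C$ which vanish on it.

\smallskip
\emph{The AB5 condition.} We prove \eqref{eq.AB5} for subobjects of $M$. Put
$B_0=\sum(A_i\cap B)$. The modular law gives $(A_i+B_0)\cap B=B_0$, so after
passing to $M/B_0$ we may assume that $B_0=0$. By Iwamura's lemma it is then
enough to treat an increasing chain $(A_\gamma)_{\gamma<\alpha}$, indexed by an
ordinal $\alpha>0$, with $A_\gamma\cap B=0$ for all $\gamma$. We construct a
morphism out of $M$ which is monic on $B$ and zero on every $A_\gamma$. This will
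show that $(\sum A_\gamma)\cap B=0$.

Choose a monomorphism $j\colon B\la P$ with $P$ pure-injective, and a summation
morphism $\sigma\colon P^\alpha\la P$. The morphisms $B\la M/A_\gamma$ are monic,
and so is their product. Form the pushout
\[
\begin{array}{ccc}
B^\alpha & \la & \prod_{\gamma<\alpha}M/A_\gamma\\[2pt]
{\scriptstyle\sigma\circ j^\alpha}\big\downarrow & & \big\downarrow{\scriptstyle h}\\[2pt]
P & \stackrel{m}{\la} & N.
\end{array}
\]
Then $m$ is monic. After enlarging $N$, we may assume that $N$ is pure-injective.
Let $f_\gamma\colon M\la N$ be the composite of the projection to $M/A_\gamma$,
the canonical section into the product, and $h$. Then
\[
f_\gamma|_{A_\gamma}=0\qquad\text{and}\qquad f_\gamma|_B=mj
\qquad\text{for all }\gamma<\alpha.
\]

Fix a summation morphism $s\colon N^\alpha\la N$. Given morphisms
$g_\gamma\colon X\la N$ indexed by a subset of $\alpha$, extend the family by
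zero to a morphism $X\la N^\alpha$ and write $\sum g_\gamma$ for its composite
with $s$. This operation is additive and commutes with precomposition. On finite
families it is the usual sum. Define recursively
\[
d_\beta=f_\beta-\sum_{\gamma<\beta}d_\gamma\quad(\beta<\alpha),
\qquad\text{and put}\qquad f=\sum_{\gamma<\alpha}d_\gamma .
\]
Thus $\sum_{\gamma\le\beta}d_\gamma=f_\beta$. Suppose that $x\colon X\la M$
satisfies $f_\gamma x=f_\beta x$ for all $\gamma\ge\beta$. Then $d_\gamma x=0$
for all $\gamma>\beta$, since by induction on $\gamma$
\[
d_\gamma x=f_\gamma x-\sum_{\delta<\gamma}d_\delta x
=f_\gamma x-\sum_{\delta\le\beta}d_\delta x=f_\gamma x-f_\beta x=0 .
\]
Hence $fx=\sum_{\delta\le\beta}d_\delta x=f_\beta x$. For the inclusion of
$A_\beta$ this gives $f|_{A_\beta}=0$. For the inclusion of $B$, with $\beta=0$,
it gives $f|_B=mj$, which is monic.

\smallskip
\emph{An injective cogenerator.} Let $C\subseteq N$ be an essential extension.
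For each $e\in\End(C)$ choose a morphism $N\la C$ extending $e$ if there is one,
and take zero otherwise. As $C$ cogenerates $N$, the resulting morphism
$N\la C^{\End(C)}$ is monic on $C$, and therefore monic. So there is a cardinal
$\mu$ bounding the number of subobjects of every essential extension of $C$.

By AB5, the direct limit of a chain of essential extensions is an essential
extension. If every essential extension of $C$ had a proper essential extension,
we could thus build a strictly increasing chain of them of length $\mu^+$. Its
limit would have more than $\mu$ subobjects. So some $E\supseteq C$ has no proper
essential extension.

Given $E\subseteq N$, use AB5 and Zorn's lemma to choose $A\subseteq N$ maximal
with $A\cap E=0$. Then $E\la N/A$ is an essential monomorphism, hence invertible,
and $E\subseteq N$ splits. Therefore $E$ is injective. It is a cogenerator
because it contains $C$.
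\end{proof}

\section{Homological functors and small objects}\label{sec.small}

In this section $\mcD$ is a triangulated category with coproducts and $\mcG$ is a
set of $\kappa$-small objects. Let $\mcS$ be the closure of $\mcG$ under
extensions and coproducts of fewer than $\kappa$ objects. It consists of
$\kappa$-small objects by \S\ref{subsec.tria}. It is skeletally small, since it
is reached from $\mcG$ in $\kappa$ steps, each of which adds only a set of
isomorphism classes.

\begin{prop}\label{prop.small}
Let $X\in\mcD$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\mcG$ is perfect, $\mcG=\mcG[1]$ and $\mcG^\perp=0$;
\item[(b)] $\kappa=\aleph_0$, and there is a $t$-structure $(\mcU,\mcV)$ with
$\mcG\subseteq\mcU$, $\mcG^\perp=\mcV[-1]$ and $X\in\mcU$.
\end{enumerate}
Let $F\colon\mcD\la\mcA$ be a coproduct-preserving homological functor to an AB5
category. Then $F(X)$ is the directed union of the images of the morphisms
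$F(g)$, for $g\colon S\la X$ with $S\in\mcS$.
\end{prop}

\begin{proof}
For any $Y\in\mcD$, write $F_\mcS(Y)\subseteq F(Y)$ for the sum of the images of
the $F(g)$ with $g\colon S\la Y$ and $S\in\mcS$. This sum is directed, because
$\mcS$ is closed under finite sums, and $F_\mcS$ is a subfunctor of $F$. Let
$\mcP_1$ consist of the coproducts of objects of $\mcS$, and put
$\mcP_{n+1}=\mcP_n*\mcP_1$.

\smallskip
\emph{Step 1: $\mcP_n*\mcS\subseteq\mcP_n$.} By associativity we may take $n=1$.
In a triangle $\coprod_{I}S_i\la Y\la S\la\coprod_{I}S_i[1]$ with $S,S_i\in\mcS$,
the last arrow factors through $\coprod_JS_i[1]$ for some $J\subseteq I$ with
$|J|<\kappa$. So $Y\cong Y'\oplus\coprod_{I\setminus J}S_i$, where $Y'$ is an
extension of $S$ by $\coprod_JS_i$ and hence lies in $\mcS$.

\smallskip
\emph{Step 2: $F_\mcS(Y)=F(Y)$ for $Y\in\mcP_n$.} For $n=1$ this holds because
$F$ preserves coproducts. Assume it for $n$, and take a triangle
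$A\la Y\stackrel{v}{\la}\coprod_IS_i\laplus$ with $A\in\mcP_n$ and $S_i\in\mcS$.
For finite $J\subseteq I$, let $Y_J$ be the cocone of the composite
$Y\la\coprod_IS_i\la\coprod_{I\setminus J}S_i$. By the octahedral axiom, $Y_J$ is
an extension of $\coprod_JS_i$ by $A$, so $Y_J\in\mcP_n$ by Step~1. The image of
$F(Y_J)\la F(Y)$ therefore lies in $F_\mcS(Y)$. But this image is the preimage
under $F(v)$ of $\coprod_JF(S_i)$, and by AB5 these preimages exhaust $F(Y)$.

\smallskip
\emph{Step 3: the object $X$.} Put $Y_0=X$ and choose triangles
\[
P_n\stackrel{p_n}{\la}Y_n\stackrel{y_n}{\la}Y_{n+1}\laplus\qquad(n\ge0),
\]
where $P_n=\coprod_{G\in\mcG}G^{(\Hom(G,Y_n))}$ and $p_n$ is the evaluation. For
$G\in\mcG$, the map $\Hom_\mcD(G,p_n)$ is surjective and $\Hom_\mcD(G,y_n)=0$.
Let $y$ be the endomorphism of $\coprod Y_n$ given by the $y_n$, and let $Z$ be
the cone of $1-y$. We check that $Z=0$.

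In case (a), $\Hom_\mcD(G,\coprod p_n)$ is surjective by perfectness, so
$\Hom_\mcD(G,y)=0$. Thus $\Hom_\mcD(G,1-y)$ is the identity for all
$G\in\mcG=\mcG[1]$, and $Z\in\mcG^\perp=0$. In case (b), compactness gives
$\Hom_\mcD(G,Z)=\varinjlim\Hom_\mcD(G,Y_n)=0$. All the $Y_n$ lie in $\mcU$, so
$Z\in\mcU\cap\mcV[-1]=0$.

It follows that $\varinjlim F(Y_n)=\Coker F(1-y)=0$. By AB5, $F(X)$ is the union
of the kernels of $F(X)\la F(Y_n)$, $n\ge1$. Such a kernel is the image of
$F(X_n)\la F(X)$, where $X_n$ is the cocone of $X\la Y_n$. The octahedral axiom
gives $X_n\in\mcP_n$, so this image lies in $F_\mcS(X)$ by Step~2.
\end{proof}

\section{\texorpdfstring{$t$-structures}{t-structures} with Grothendieck hearts}
\label{sec.hearts}

\subsection{The criterion by pure-injective objects}

We now prove the full form of the main theorem. It contains
Theorem~\ref{thm.AB5-intro}, since Brown representability provides products.

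\begin{thm}\label{thm.AB5}
Let $\bt=(\mcU,\mcV)$ be a $t$-structure, with heart $\mcH$, in a triangulated
category $\mcD$ which has products and coproducts. Consider these conditions.
\begin{enumerate}
\item Some pure-injective $Q\in\mcV$ has $\Hom_\mcD(\mcV[-1],Q)=0$ and
$\Hom_\mcD(M,Q)\ne0$ for every non-zero $M\in\mcH$.
\item For some pure-injective $\hat Q\in\mcV$, every object of $\mcV$ has a
morphism to an object of $\Prod(\hat Q)$ with cone in $\mcV$.
\item $\mcH$ is AB5 and has an injective cogenerator, and
$\tau^{\le0}(\coprod V_i[-1])\in\mcU[1]$ for every family $(V_i)$ in $\mcV$.
\item $\mcH$ is AB5 and has an injective cogenerator, and $\Ho$ preserves
coproducts.
\item $\mcH$ is a Grothendieck category and $\Ho$ preserves coproducts.
\end{enumerate}
Then $(1)\Longrightarrow(2)\Longrightarrow(3)\Longleftrightarrow(4)
\Longleftarrow(5)$. Conditions \emph{(1)--(4)} are equivalent if $\mcD$ satisfies
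Brown representability, and all five are equivalent if $\mcD$ is well generated.
\end{thm}

\begin{proof}
$(3)\Longleftrightarrow(4)$ This is Lemma~\ref{lem.coproducts}, because
$\tau^{\le0}X\in\mcU[1]$ means that $\Ho(X)=0$.

$(5)\Longrightarrow(4)$ A Grothendieck category has an injective cogenerator.

$(1)\Longrightarrow(2)$ Take $\hat Q=Q$. Given $V\in\mcV$, put
$J=\Hom_\mcD(V,Q)$ and complete the canonical morphism $u$ to a triangle
\[
Q^J[-1]\la K\la V\stackrel{u}{\la}Q^J .
\]
Then $K\in\mcV$. Since $\Hom_\mcD(u,Q)$ is surjective and
$\Hom_\mcD(Q^J[-1],Q)=0$, we have $\Hom_\mcD(K,Q)=0$. The cocone of
$\Ho(K)\la K$ lies in $\mcV[-1]$, so $\Hom_\mcD(\Ho(K),Q)=0$ as well. Hence
$\Ho(K)=0$, that is, the cone $K[1]$ of $u$ lies in $\mcV$.

$(2)\Longrightarrow(4)$ Apply (2) to $\tau^{\ge0}X$. We find that every
$X\in\mcD$ has a morphism $g\colon X\la\hat Q^J$, for some set $J$, such that
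$\Ho(g)$ is monic. Recall that $\Ho|_\mcV$ preserves products. Taking $X\in\mcH$,
we see that $\Ho(\hat Q)$ is a pure-injective cogenerator of $\mcH$. By
Proposition~\ref{prop.pinj}, $\mcH$ is AB5 and has an injective cogenerator.

Next take $X=\coprod W_i$ with $W_i\in\mcV[-1]$. As $\hat Q^J$ is pure-injective,
$g$ factors through $\prod W_i\in\mcV[-1]$. So the monomorphism $\Ho(g)$ is zero,
and $\Ho(X)=0$. By Lemma~\ref{lem.coproducts}, $\Ho$ preserves coproducts.

$(4)\Longrightarrow(1)$ (assuming Brown representability) As in \cite{SS}, take
an injective cogenerator $E$ of $\mcH$ and an object $Q$ with
\[
\Hom_\mcD(?,Q)\cong\Hom_\mcH(\Ho(?),E).
\]
This functor vanishes on $\mcU[1]$, so $Q\in\mcV$. It also vanishes on
$\mcV[-1]$, and on no non-zero object of $\mcH$. The functor $\Ho$ takes the
canonical morphism $Q^{(I)}\la Q^I$ to the canonical morphism
$\Ho(Q)^{(I)}\la\Ho(Q)^I$, which is monic by AB5. Since $E$ is injective, every
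morphism $Q^{(I)}\la Q$ extends to $Q^I$. Thus $Q$ is pure-injective.

$(4)\Longrightarrow(5)$ (assuming that $\mcD$ is well generated) Apply
Proposition~\ref{prop.small}(a) to $F=\Ho$ and the objects $X\in\mcH$. It shows
that the skeletally small class $\Ho(\mcS)$ generates $\mcH$.
\end{proof}

\subsection{Compactly generated \texorpdfstring{$t$-structures}{t-structures}}
\label{subsec.compact}

Let $\mcD$ be a triangulated category with coproducts, and let $\bt=(\mcU,\mcV)$
be a $t$-structure generated by a set $\mcG$ of compact objects as in
\S\ref{subsec.tstr}. Form $\mcS$ as in Section~\ref{sec.small}, with
$\kappa=\aleph_0$. Then
\[
\mcS[1]\subseteq\mcS\subseteq\mcU\cap\mcD^c\qquad\text{and}\qquad
\mcS^\perp=\mcV[-1].
\]
In particular $\mcV$ is closed under coproducts. So coproducts in $\mcH$ are
computed in $\mcD$, and $\Ho$ preserves coproducts by
Lemma~\ref{lem.coproducts}.

Call a morphism $c\colon S'\la S$ in $\mcS$ a \emph{cover} if its cocone $S''$
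lies in $\mcS$. Then $\Ho(c)$ is epic. For $M\in\mcH$ we have
$\Hom_\mcD(S''[1],M)=0$, and hence an exact sequence
\begin{equation}\label{eq.cover}
0\la\Hom_\mcD(S,M)\la\Hom_\mcD(S',M)\la\Hom_\mcD(S'',M).
\end{equation}

\begin{lem}\label{lem.lift}
The following hold.
\begin{enumerate}
\item Every morphism from a compact object to an object of $\mcU$ factors through
an object of $\mcS$.
\item Let $p\colon X\la Y$ be a morphism in $\mcU$ with $\Ho(p)$ epic, and let
$f\colon S\la Y$ with $S\in\mcS$. Then $fc$ factors through $p$ for some cover
$c\colon S'\la S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Proposition~\ref{prop.small}(b) to $F=\Hom_\mcD(C,?)$, with $C$
compact.

(2) There is a triangle $K\la X\stackrel{p}{\la}Y\stackrel{w}{\la}K[1]$ with
$K\in\mcU$. By (1), applied to $(wf)[-1]$, the morphism $wf$ factors through some
$a\colon S\la S''[1]$ with $S''\in\mcS$. Complete $a$ to a triangle
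$S''\la S'\stackrel{c}{\la}S\stackrel{a}{\la}S''[1]$. Then $c$ is a cover and
$wfc=0$.
\end{proof}

\begin{thm}\label{thm.lfp}
The heart $\mcH$ is a locally finitely presented Grothendieck category, and
$\fp(\mcH)=\Ho(\mcS)=\Ho(\mcU\cap\mcD^c)$. If $\bt$ restricts to $\mcD^c$, then
$\mcH$ is locally coherent.
\end{thm}

\begin{proof}
For $S\in\mcS$, the functor $\Hom_\mcD(S,?)\cong\Hom_\mcH(\Ho(S),?)$ on $\mcH$ is
left exact and preserves coproducts. We first show that it preserves direct
limits. Present a direct limit $M=\varinjlim M_i$ in $\mcH$ in the usual way,
\[
\coprod_{i\le j}M_i\stackrel{d}{\la}\coprod_iM_i\stackrel{\pi}{\la}M\la0 .
\]
Put $L(S)=\Coker\Hom_\mcD(S,d)=\varinjlim\Hom_\mcD(S,M_i)$, and let
$\theta_S\colon L(S)\la\Hom_\mcD(S,M)$ be the canonical map. By \eqref{eq.cover},
each cover gives an exact sequence $0\la L(S)\la L(S')\la L(S'')$.

The map $\theta_S$ is injective. Indeed, if $f\colon S\la\coprod M_i$ satisfies
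$\pi f=0$, then $f$ factors through $\Img d$. By Lemma~\ref{lem.lift}(2), $fc$
factors through $d$ for some cover $c$. So the class of $f$ vanishes in $L(S')$,
and hence in $L(S)$.

The map $\theta_S$ is surjective. Given $g\colon S\la M$,
Lemma~\ref{lem.lift}(2) applied to $\pi$ yields a cover $c$ and $x'\in L(S')$
with $\theta_{S'}(x')=gc$. The image of $x'$ in $L(S'')$ is killed by the
injective map $\theta_{S''}$, so $x'$ comes from some $x\in L(S)$. Then
$\theta_S(x)c=gc$, and $\theta_S(x)=g$ by \eqref{eq.cover}.

Thus $\Ho(\mcS)\subseteq\fp(\mcH)$. The kernel of a direct limit of monomorphisms
in $\mcH$ now lies in $\mcS^\perp\cap\mcH=0$, so $\mcH$ is AB5.
Proposition~\ref{prop.small}(b), with $F=\Ho$, shows that $\Ho(\mcS)$ generates
$\mcH$. So $\mcH$ is a locally finitely presented Grothendieck category.

By Lemma~\ref{lem.lift}(1), each object of $\mcU\cap\mcD^c$ is a summand of an
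object of $\mcS$. Therefore $\Ho(\mcU\cap\mcD^c)\subseteq\fp(\mcH)$. Conversely,
any $M\in\fp(\mcH)$ is the cokernel of a morphism
$\varphi\colon\Ho(S_1)\la\Ho(S_0)$ with $S_0,S_1\in\mcS$. Apply
Lemma~\ref{lem.lift}(2) to the truncation $S_0\la\Ho(S_0)$ and the composite
$S_1\la\Ho(S_1)\la\Ho(S_0)$. We get a cover $c\colon S_1'\la S_1$ and a morphism
$g\colon S_1'\la S_0$ with $\Ho(g)=\varphi\circ\Ho(c)$. The cone $T$ of $g$ lies
in $\mcS$, and $\Ho(T)\cong\Coker\Ho(g)\cong M$ because $\Ho(c)$ is epic. This
proves both descriptions of $\fp(\mcH)$.

Finally, suppose that $\bt$ restricts to $\mcD^c$. Then
$\fp(\mcH)=\mcH\cap\mcD^c$. This subcategory is closed under kernels, since the
kernel of a morphism in $\mcH$ is $\Ho$ of its cocone.
\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible
categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press,
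1994.

\bibitem[AMV17]{AMV}
L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Torsion pairs in silting
theory}, Pacific J. Math. 291 (2017), 257--278.

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).

\bibitem[Bon19]{Bo}
M.~V. Bondarko, \emph{On perfectly generated weight structures and adjacent
$t$-structures}, arXiv:1909.12819.

\bibitem[CNS24]{CNS}
A.~Canonaco, A.~Neeman and P.~Stellari, \emph{The passage among the subcategories
of weakly approximable triangulated categories}, with an appendix by
C.~Haesemeyer, arXiv:2402.04605.

\bibitem[ES53]{ES}
B.~Eckmann and A.~Schopf, \emph{\"Uber injektive Moduln}, Arch. Math. 4 (1953),
75--78.

\bibitem[Gro57]{Gro}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku
Math. J. (2) 9 (1957), 119--221.

\bibitem[KN13]{KN}
B.~Keller and P.~Nicol\'as, \emph{Weight structures and simple dg modules for
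positive dg algebras}, Int. Math. Res. Not. (2013), 1028--1078.

\bibitem[Kra02]{K-Brown}
H.~Krause, \emph{A Brown representability theorem via coherent functors},
Topology 41 (2002), 853--861.

\bibitem[Kra10]{K-loc}
H.~Krause, \emph{Localization theory for triangulated categories}, in:
Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ.
Press, 2010, 161--235.

\bibitem[Lak18]{Lak}
R.~Laking, \emph{Purity in compactly generated derivators and $t$-structures with
Grothendieck hearts}, arXiv:1804.01326.

\bibitem[Mit65]{Mit}
B.~Mitchell, \emph{Theory of categories}, Academic Press, 1965.

\bibitem[Nee92]{N-loc}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of
Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem[Nee01]{N}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton
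Univ. Press, 2001.

\bibitem[P\v{S}19]{PoSt}
L.~Positselski and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exactness of direct limits
for abelian categories with an injective cogenerator}, J. Pure Appl. Algebra 223
(2019); arXiv:1805.05156.

\bibitem[Sao24]{Sa}
M.~Saor\'{\i}n, \emph{Hearts of set-generated $t$-structures have a set of
generators}, arXiv:2408.01378.

\bibitem[S\v{S}23]{SS}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{$t$-Structures with
Grothendieck hearts via functor categories}, Selecta Math. (N.S.) 29 (2023);
arXiv:2003.01401.

\bibitem[S\v{S}V17]{SSV}
M.~Saor\'{\i}n, J.~\v{S}\v{t}ov\'{\i}\v{c}ek and S.~Virili, \emph{$t$-Structures
on stable derivators and Grothendieck hearts}, arXiv:1708.07540.

\bibitem[Ste75]{St}
B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer,
1975.

\end{thebibliography}

\end{document}
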